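\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}

\title{Finding Henneberg constructions of Laman graphs\\ without independence tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henneberg's construction, a basic tool of rigidity theory, builds every Laman graph from a single edge by adding vertices of degree two and three. Haas et al.\ [Comput.\ Geom.\ 31] computed such a construction in $\Oh(n^3)$ time, and Bereg [SoCG 2005] and Lee and Streinu [Discrete Math.\ 308] in $\Oh(n^2)$ time. The costly part is to decide which of the three ways of undoing a step leaves a Laman graph. We make this decision in amortized $\Oh(\log^2 n)$ time, by adapting the covering edges and swaps that Gawrychowski and Wasylkiewicz introduced for perfect matchings in cubic graphs. After one decomposition into two spanning trees, the whole construction is found in $\Oh(n\log^2 n)$ time. This gives a deterministic $n^{1+o(1)}$ time algorithm for all Laman graphs, and an $\Oh(n\log^3 n)$ time algorithm for planar ones. The same bounds hold for $(k,k+1)$-tight multigraphs, for every fixed $k\geq 2$.
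\end{abstract}

\section{Introduction}

A graph with $n\geq 2$ vertices is a \emph{Laman graph} if it has $2n-3$ edges and no set $X$ of at least two vertices induces more than $2|X|-3$ edges. Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman} proved that these are exactly the graphs that are generically minimally rigid in the plane. Many proofs and algorithms concerning Laman graphs rest on an inductive description that goes back to Henneberg~\cite{Henneberg}, see also~\cite{TayWhiteley}. A graph is Laman if and only if it can be built from a single edge by steps of two types. A step of type~I adds a vertex adjacent to two old vertices. A step of type~II subdivides an edge and joins the new vertex to a third old vertex. Such a sequence of steps is called a \emph{Henneberg construction}.

A Henneberg construction is usually found backwards. A vertex of degree two is simply deleted. After deleting a vertex of degree three we have to join two of its neighbors. At least one of the three pairs works, but which pairs work depends on the entire graph. Haas et al.~\cite{Haas} tested the candidates from scratch and obtained an $\Oh(n^3)$ time algorithm. Bereg~\cite{Bereg05} gave an $\Oh(n^2)$ time algorithm based on a certificate called a red-black hierarchy. Lee and Streinu~\cite{LeeStreinu} obtained the same bound with the pebble game, also for other sparsity counts. Daescu and Kurdia~\cite{DK} and Bereg~\cite{Bereg07} later showed how to build the hierarchy in $\Oh(n\log n)$ time from two spanning trees. This did not speed up the construction, and Daescu and Kurdia pointed out that deleting a single vertex can change the hierarchy substantially.

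In contrast, \emph{recognizing} Laman graphs has become much faster. Gabow and Westermann~\cite{GW} needed $\Oh(n\sqrt{n\log n})$ time, and Rollin, Schlipf, and Schulz~\cite{RSS} needed $\Oh(n\log^3 n)$ time for planar graphs. The forest packing algorithm of Arkhipov and Kolmogorov~\cite{AK} brought the general bound down to $n^{1+o(1)}$, and De\'ak and Madarasi~\cite{DM} recently extended this to all matroidal sparsity counts. None of these algorithms produces a Henneberg construction, for which, to our knowledge, $\Oh(n^2)$ has remained the best bound.

\subparagraph*{Our contribution.} We show that constructing is almost as fast as recognizing.

\begin{theorem}\label{thm:laman}
Given a Laman graph $G$ with $n$ vertices and a Laman subgraph $H$ of $G$, for example a single edge, a Henneberg construction of $G$ that starts from $H$ can be found deterministically in $n^{1+o(1)}$ time. If $G$ is planar, it can be found in $\Oh(n\log^3 n)$ time.
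\end{theorem}

The algorithm first partitions $G$, with one extra edge, into two spanning trees by a known method. Everything else takes $\Oh(n\log^2 n)$ time and uses only link-cut trees and binary search trees. The first step cannot be bypassed, since a Henneberg construction yields such a partition in linear time (see Subsection~\ref{subsec:complexity}). The vertices to be deleted may be chosen online. The algorithm works equally for $(k,k+1)$-tight multigraphs, where it improves on the quadratic bound of Lee and Streinu~\cite{LeeStreinu}, and we present it in this generality.

The main idea comes from the algorithm of Gawrychowski and Wasylkiewicz~\cite{GaWa} for Petersen's theorem. They also have to choose among a few local reductions the one that preserves a global property, in their case the absence of bridges. Instead of testing the candidates, they keep a certificate made of a spanning tree and covering edges, and rearrange it by swaps until it shows a safe choice. Our certificate is a relaxed red-black hierarchy. The new ingredients are that it can be repaired after a swap by moving only two edges in a linear order, and that a constant number of swaps always exposes a safe reduction.

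\subparagraph*{Applications.} If $G$ is a plane graph, the edge added in each backward step can be drawn along two of the deleted edges, which changes the rotation system in constant time. Thus Theorem~\ref{thm:laman} gives a \emph{planar} Henneberg construction in $\Oh(n\log^3 n)$ time. If the outer face is a triangle, we can keep it intact by choosing it as $H$. Such constructions are the starting point of the incremental algorithm of Haas et al.~\cite{Haas} for drawing a plane Laman graph as a pointed pseudo-triangulation, and they are also used by Kobourov, Ueckerdt, and Verbeek~\cite{KUV}. Computing the construction is the step that Haas et al.\ identify as the bottleneck of that algorithm.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $k\geq 2$ and treat it as a constant. A reader interested only in Laman graphs can take $k=2$. Multigraphs may have parallel edges, which are distinct objects, but no loops. An edge is \emph{inside} a set of vertices if both its endpoints belong to the set. We write $G+e$ and $G-e$ for adding and deleting an edge, and $G-v$ for deleting a vertex.

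A multigraph $G=(V,E)$ with $n\geq 2$ vertices is \emph{$(k,k+1)$-tight}, or just \emph{tight}, if $|E|=k(n-1)-1$ and every $X\subseteq V$ with $|X|\geq 2$ has at most $k(|X|-1)-1$ edges inside. For $k=2$ these are the Laman graphs. Let $G$ be tight, let $n\geq 3$, and let $v$ be a vertex of degree $k+s$, where $0\leq s<k$. Following~\cite{LeeStreinu}, a \emph{reduction at $v$} deletes $v$ and adds $s$ edges between its neighbors so that the result is tight. For $k=2$, a reduction is the inverse of a Henneberg step of type~I if $s=0$, and of type~II if $s=1$. The following standard count provides vertices to reduce at.

\begin{lemma}\label{lem:degree}
Let $G=(V,E)$ be tight with $n\geq 3$. Then every vertex has degree at least $k$. If $X\neq V$ is empty or is the vertex set of a tight subgraph, then some vertex outside $X$ has degree less than $2k$.
\end{lemma}
\begin{proof}
For any vertex $v$, at most $k(n-2)-1=|E|-k$ edges are inside $V\setminus\{v\}$, which gives the first claim. If $X$ is empty, the second claim follows from $|E|<kn$. Otherwise, let $Y=V\setminus X$. Exactly $k|Y|$ edges have an endpoint in $Y$, and at most $k(|Y|-1)$ of them have two. So the degrees in $Y$ sum to less than $2k|Y|$.
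\end{proof}

For a tree $T$, we denote by $T[x,y]$ the path between $x$ and $y$, and we write $T[e]=T[x,y]$ for an edge $e=\{x,y\}$, whether or not $e$ belongs to $T$. For a set of vertices $N$, we denote by $T\langle N\rangle$ the minimal subtree containing $N$. An edge $f$ of $T$ belongs to $T\langle N\rangle$ if and only if $N$ meets both components of $T-f$. We identify paths and subtrees with their sets of edges. Given edge-disjoint spanning trees $T_1,\ldots,T_k$, we say that an edge $e$ \emph{covers} an edge $f\neq e$ if $f\in T_j[e]$ for some $j$.

Let $G$ be tight and let $z$ be an extra edge between any two distinct vertices. Then $G+z$ has $k(n-1)$ edges, at most $k(|X|-1)$ of them inside any nonempty set $X$. By the theorem of Nash-Williams~\cite{NW}, the edges of $G+z$ can be partitioned into $k$ spanning trees. To find the trees we use the following results, all of which are deterministic.

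\begin{theorem}[Arkhipov and Kolmogorov~\cite{AK}]\label{thm:ak}
In a multigraph with $n$ vertices and $\Oh(n)$ edges, $k$ edge-disjoint forests of maximum total size can be found in $\Oh(n\log^2 n)$ time plus $\Oh(\log n)$ maximum flow computations in networks of size $\Oh(n)$. If an orientation with all indegrees at most $k$ is given, they can be found in $\Oh(n\log n)$ time.
\end{theorem}

The second statement is their algorithm for the bounded indegree $k$-forest problem, applied when the indegree constraint is vacuous, as in~\cite{DM}.

\begin{theorem}[\cite{Brand,Borradaile}]\label{thm:flow}
In a directed network of size $n$ with polynomially bounded integer capacities, an integral maximum flow can be found in $n^{1+o(1)}$ time. If the network is planar, it can be found in $\Oh(n\log^3 n)$ time, even with multiple sources and sinks.
\end{theorem}

\section{Link-cut trees}\label{sec:link-cut}

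We keep a linear order $\prec$ on the edges in a balanced binary search tree with parent pointers and subtree sizes. Deleting an edge, inserting an edge right after another one, and comparing two edges take $\Oh(\log n)$ time each.

Each spanning tree, which may temporarily become a forest, is stored in the link-cut trees of Sleator and Tarjan~\cite{ST83,ST85}. We subdivide its edges, so that every edge is represented by a node. Besides adding and removing edges, we use the following queries:
\begin{description}
\item $\mathrm{connected}(x,y)$: decide whether $x$ and $y$ lie in one component.
\item $\mathrm{length}(x,y)$: return the number of edges on the path from $x$ to $y$.
\item $\mathrm{select}(x,y,t)$: return the $t$-th vertex, or the $t$-th edge, of this path.
\item $\mathrm{smallest}(x,y)$: return the edge of this path that is smallest in $\prec$.
\end{description}
These are standard. After making $x$ the root and exposing $y$, the path is held in a single splay tree, and it suffices to store the size and the smallest edge of every subtree of a splay tree. An operation recomputes an amortized $\Oh(\log n)$ of these values.

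Since comparisons are not free, we keep two copies of each tree. The first copy stores only sizes. It supports updates and the first three queries in amortized $\Oh(\log n)$ time. The second copy stores the smallest edges. It supports updates and $\mathrm{smallest}$ in amortized $\Oh(\log^2 n)$ time. We change the position of an edge in $\prec$ only while it is removed from its tree. This does not affect the relative order of the other edges, so the stored values stay correct.

\section{Outline of previous algorithms}\label{sec:previous}

In this section $k=2$. Nothing here is needed for the proofs.

\subsection{$\Oh(n^2)$ time algorithm with the pebble game}

Let $v$ be a vertex of degree three. Joining two of its neighbors in $G-v$ fails exactly when they lie in a common Laman subgraph of $G-v$. Deciding this is an independence test in the rigidity matroid. The pebble game~\cite{JH,LeeStreinu} maintains an orientation with outdegrees at most two, and performs one test with a constant number of graph searches. Every search may visit the whole graph, so the $n-2$ reductions take $\Oh(n^2)$ time.

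\subsection{$\Oh(n^2)$ time algorithm with red-black hierarchies}

Partition $G+z$ into two spanning trees. Delete $z$, and then proceed in rounds, each time deleting all edges of one tree whose endpoints have become disconnected in the other. The graph is Laman if and only if all edges get deleted~\cite{Bereg05,DK}. The red-black hierarchy records the components in every round. It is closely related to Crapo's decomposition into three trees~\cite{Crapo}. Bereg~\cite{Bereg05} uses the hierarchy to choose the reduction, and spends linear time per step. The hierarchy is determined by the trees, so a local change can move many edges to different rounds.

The trees alone do not determine a safe choice. A vertex of degree three has two edges in the same tree, and it is tempting to replace them with one edge. This preserves the two spanning trees, but it can destroy the Laman property, for instance by creating parallel edges.

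\subsection{Covering edges in cubic graphs}

Gawrychowski and Wasylkiewicz~\cite{GaWa} maintain a spanning tree of a bridgeless cubic multigraph, and for each tree edge one non-tree edge that covers it. A \emph{swap} exchanges a tree edge with its covering edge. This changes many fundamental cycles, but all edges that may have lost their covering edge lie on one path, and the edge that has just left the tree covers all of them. We use the same principle: every edge that loses its witness in a swap can take one of the two swapped edges as a new witness.

\section{Outline of our algorithm}\label{sec:outline}

Along with the current multigraph $G$, we maintain a \emph{dummy} edge $z$ that does not belong to $G$, trees $T_1,\ldots,T_k$, and a linear order $\prec$ on the edges of $G+z$. The words \emph{smaller} and \emph{smallest} always refer to $\prec$, and degrees and neighbors refer to $G$ unless a tree is specified.

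\begin{invariant}\label{inv}
The edges of $G+z$ are partitioned into the spanning trees $T_1,\ldots,T_k$. The dummy edge $z$ is the smallest edge, and every other edge covers an edge smaller than itself.
\end{invariant}

For $k=2$, the order of deletions in a red-black hierarchy satisfies the invariant. However, we do not insist on this particular order, and we do not store which smaller edge is covered. This freedom makes the updates cheap. The invariant is still a certificate.

\begin{lemma}\label{lem:certificate}
If Invariant~\ref{inv} holds, then $G$ is tight.
\end{lemma}
\begin{proof}
Clearly, $G$ has $k(n-1)-1$ edges. Suppose that $G$ has at least $k(|X|-1)$ edges inside a set $X$ with $|X|\geq 2$. A tree has at most $|X|-1$ edges inside $X$. Hence every $T_j$ induces a connected subgraph on $X$, and $z$ is not inside $X$. Let $e$ be the smallest edge inside $X$. All paths $T_j[e]$ stay inside $X$, so $e$ covers no smaller edge, a contradiction.
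\end{proof}

To reduce at a vertex $v$, we look at the smallest edge $\mu$ covered by an edge incident to $v$. We swap edges until $v$ is a leaf of the tree containing $\mu$. Then we delete $v$ and reconnect the other trees with edges that cover $\mu$.

\begin{algorithm}
\caption{Reduction at a vertex $v$ of degree less than $2k$}\label{alg}
\begin{algorithmic}
\If{$z$ is incident to $v$}
  \State Move $z$ away from $v$ \Comment{Lemma~\ref{lem:dummy}}
\EndIf
\State $\mu\gets$ the smallest edge covered by an edge incident to $v$
\State $j\gets$ the index of the tree containing $\mu$
\While{$v$ is not a leaf of $T_j$}
  \State Swap an edge of $T_j$ incident to $v$ with an edge not incident to $v$ \Comment{Lemma~\ref{lem:leaf}}
  \State Recompute $\mu$, which stays in $T_j$
\EndWhile
\State Delete $v$
\State Reconnect every $T_i$, $i\neq j$, with edges that cover $\mu$ \Comment{Lemma~\ref{lem:reduce}}
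\State Insert the added edges into $\prec$ right after $\mu$
\end{algorithmic}
\end{algorithm}

We will prove the following theorem, and derive Theorem~\ref{thm:laman} from it. The existence of a reduction at $v$ is not assumed, but follows from the proof.

\begin{theorem}\label{thm:main}
Fix $k\geq 2$. Suppose we are given a $(k,k+1)$-tight multigraph $G$ with $n$ vertices, and a partition of $G+z$ into $k$ spanning trees for some extra edge $z$. Then we can serve any online sequence of the following requests: given a vertex $v$ of degree less than $2k$ in the current multigraph, which has at least three vertices, find and perform a reduction at $v$. The algorithm is deterministic and uses $\Oh(n\log^2 n)$ total time and $\Oh(n)$ space.
\end{theorem}

\section{Details}

We first establish Invariant~\ref{inv}, then show that each step of Algorithm~\ref{alg} preserves it, and finally bound the running time.

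\subsection{Initial order}

The order is computed essentially as in~\cite{DK,Bereg07}. We include a proof for general $k$.

\begin{lemma}\label{lem:init}
Given a tight multigraph $G$ and a partition of $G+z$ into $k$ spanning trees, an order satisfying Invariant~\ref{inv} can be found in $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{lemma}
\begin{proof}
Start with the list $L=(z)$ and scan it from left to right. When scanning $f$, append all edges that cover $f$ and are not yet in $L$. If all edges end up in $L$, then $L$ is the required order.

Otherwise, let $U$ be the set of the remaining edges. Then $z\notin U$, and $T_j[e]\subseteq U$ for all $e\in U$ and all $j$. Let $X$ be the vertex set of a connected component of the multigraph formed by $U$, so $|X|\geq 2$. Fix $j$ and replace every edge $e$ of this component with the path $T_j[e]$, which lies in the same component. We see that the edges of $T_j\cap U$ inside $X$ connect $X$. As this holds for every $j$, there are at least $k(|X|-1)$ edges of $G$ inside $X$, which contradicts tightness.

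It remains to find the covering edges quickly. For each $j$, root $T_j$ and identify the vertices with their preorder numbers. For every edge $\{x,y\}$ not yet in $L$, store the pairs $(x,y)$ and $(y,x)$ in a balanced search tree ordered by the first coordinate, with the minimum and maximum of the second coordinate kept in every subtree. The vertices below an edge $f\in T_j$ form an interval $I$. An edge not in $L$ covers $f$ if and only if one of its pairs has the first coordinate in $I$ and the second outside $I$. In $\Oh(\log n)$ time we can find such a pair or learn that there is none. When an edge is appended to $L$, we delete its pairs from all $k$ search trees. In total there are $\Oh(n)$ queries and deletions.
\end{proof}

\subsection{Swap}

All our updates replace each tree $T_j$ with a tree $T'_j$ such that $V(T'_j)\subseteq V(T_j)$, and the order $\prec$ with an order $\prec'$. An edge of $T'_j$ is \emph{old} if it belongs to $T_j$, and \emph{new} otherwise. In particular, an edge moved from one tree to another is new. The next lemma takes care of all old edges at once.

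\begin{lemma}\label{lem:local}
Suppose that Invariant~\ref{inv} holds before an update, that the old edges keep their relative order, and that there are a set of vertices $N$ and an edge $\mu$ such that:
\begin{enumerate}
\item[a)] every new edge is inside $N$;
\item[b)] $\mu\preceq f$ for every $f\in T_j\langle N\rangle$ and every $j$ with $T'_j\neq T_j$;
\item[c)] $h\prec' g$ for every new edge $h$ and every old edge $g$ with $\mu\prec g$.
\end{enumerate}
Then after the update every old edge other than $z$ covers a smaller edge.
\end{lemma}
\begin{proof}
Let $g\neq z$ be an old edge. Choose $j$ and $f\in T_j[g]$ with $f\prec g$. If $f\in T'_j[g]$, then $f$ is old, so $f\prec' g$ and we are done. Assume that $f\notin T'_j[g]$.

The two components of $T_j-f$ define a cut that separates the endpoints of $g$. Hence some edge $h\in T'_j[g]$ crosses this cut. The only edge of $T_j$ that crosses it is $f$, so $h$ is new. By~a), the set $N$ meets both sides of the cut, that is, $f\in T_j\langle N\rangle$. By~b) we have $\mu\preceq f\prec g$, and then~c) gives $h\prec' g$. Thus $g$ covers the smaller edge $h$.
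\end{proof}

Let $e\in T_i$ and $f\in T_j$ be edges that cover each other. A \emph{swap} of $e$ and $f$ sets $T'_i=T_i-e+f$ and $T'_j=T_j-f+e$. Both are spanning trees. This is the symmetric exchange of matroid bases~\cite{Brualdi}.

\begin{lemma}\label{lem:swap}
After a swap of $e$ and $f$, Invariant~\ref{inv} can be restored by changing the positions of only $e$ and $f$ in the order.
\end{lemma}
\begin{proof}
Let $R=\bigcup_{l}(T_l[e]\cup T_l[f])$, which consists of $e$, $f$, and all edges covered by either of them. Let $\mu$ be the smallest edge of $R$. We have
\[
T'_i[e]=T_i[f]-e+f \qquad\text{and}\qquad T'_j[f]=T_j[e]-f+e,
\]
and the other trees do not change. So after the swap $e$ and $f$ still cover each other, and every other edge of $R$ is still covered by one of them.

Suppose that neither $e$ nor $f$ is the dummy edge. The smaller of the two covers an even smaller edge, so $\mu\notin\{e,f\}$. Hence one of them covers $\mu$ after the swap. We place this one right after $\mu$, and the other one right after it. Now both cover a smaller edge. If instead, say, $e=z$, then $\mu=z$. We keep $z$ first and place $f$, which covers $z$, right after it.

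For the old edges we apply Lemma~\ref{lem:local}, with $N$ consisting of the endpoints of $e$ and $f$. Conditions~a) and~c) hold by construction. Since $e\in T_i[f]$, we have $T_i\langle N\rangle=T_i[f]$, and similarly $T_j\langle N\rangle=T_j[e]$. Both paths are contained in $R$, which gives~b).
\end{proof}

From now on, a swap includes this repair of the order.

\subsection{Moving the dummy edge}

In this and the next subsection, Invariant~\ref{inv} holds, $G$ has at least three vertices, and $v$ has degree less than $2k$. By Lemmas~\ref{lem:certificate} and~\ref{lem:degree}, this degree is $k+s$ for some $0\leq s<k$.

\begin{lemma}\label{lem:dummy}
If $z$ is incident to $v$, then using at most one swap we can replace $z$ with a dummy edge not incident to $v$, keeping Invariant~\ref{inv}.
\end{lemma}
\begin{proof}
Let $z=\{v,u\}\in T_j$. Suppose first that $v$ is a leaf of $T_j$. As $v$ has degree at least $k+1$ in $G+z$, it is not a leaf of some other tree $T_i$. Let $f$ be the first edge of $T_i[v,u]$. Then $z$ covers $f$. Also $f$ covers $z$, because $T_j[f]$ has to leave $v$ through $z$. We swap $z$ and $f$. This moves $z$ to $T_i$ and does not change the degree of $v$ in $T_i$.

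So we may assume that the tree containing $z$ has another edge $\{v,w\}$, where necessarily $w\neq u$. In this tree we replace $z$ with a new dummy edge $\{u,w\}$, which we make the smallest. The result is a spanning tree, and Lemma~\ref{lem:local} applies with $N=\{u,w\}$ and $\mu=z$.
\end{proof}

\subsection{Reductions}

Assume now that $z$ is not incident to $v$. Let $\Gamma$ be the set of neighbors of $v$, and let $N=\Gamma\cup\{v\}$. For every $l$, let $d_l\geq 1$ be the degree of $v$ in $T_l$, and let
\[
S_l=T_l\langle N\rangle=\bigcup_{q\in\Gamma}T_l[v,q].
\]
Since $d_1+\dots+d_k=k+s<2k$, the vertex $v$ is a leaf of at least one tree. Let $\mu$ be the smallest edge of $S_1\cup\dots\cup S_k$, and let $T_j$ be the tree containing it. By the next lemma, this is the edge $\mu$ of Algorithm~\ref{alg}.

\begin{lemma}\label{lem:mu}
The edge $\mu$ is not incident to $v$. It lies on a path of $T_j-v$ between two vertices of $\Gamma$.
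\end{lemma}
\begin{proof}
The smallest edge incident to $v$ covers a smaller edge, and that edge belongs to some $S_l$. So $\mu$ is smaller than all edges incident to $v$. We have $\mu\in T_j[v,q]$ for some $q\in\Gamma$. The second vertex $p$ of this path belongs to $\Gamma$, and $\mu$ is not its first edge. Hence $\mu$ lies on $T_j[p,q]$, which avoids $v$.
\end{proof}

\begin{lemma}\label{lem:leaf}
If $d_j\geq 2$, then there is a swap that decreases $d_j$ by one, and after which the recomputed edge $\mu$ again belongs to the $j$-th tree.
\end{lemma}
\begin{proof}
Let $T_i$ be a tree in which $v$ is a leaf, and let $c$ be the neighbor of $v$ in $T_i$. As $d_j\geq 2$, there is an edge $e=\{v,b\}$ of $T_j$ that is not on $T_j[v,c]$. Let $B$ be the vertex set of the component of $T_j-e$ containing $b$. Then $v,c\notin B$. The path $T_i[e]$ consists of the edge $\{v,c\}$ followed by $T_i[c,b]$. The latter path avoids $v$, starts outside $B$, and ends in $B$. So it contains an edge $h$ with exactly one endpoint in $B$ (see Figure~\ref{fig:leaf}). The edges $e$ and $h$ cover each other, and we swap them. As $h$ is not incident to $v$, this decreases $d_j$ by one.

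We mark the objects after the swap with primes. The swap does not change the endpoints of any edge, so Lemma~\ref{lem:mu} applies both before and after it. The path of $T_j-v$ given by that lemma is still present in $T'_j$, so $\mu\in S'_j$ and therefore $\mu'\preceq'\mu$. Note also that $\mu\notin\{e,h\}$.

Suppose that $\mu'\in S'_l$ for some $l\neq j$. If $l\neq i$, then $S'_l=S_l$. If $l=i$, then $S'_i\subseteq S_i-h+e$, because $h\in T_i[e]\subseteq S_i$ and hence $S_i-h+e$ is a subtree of $T'_i$ containing $N$. Moreover, $\mu'\neq e$ by Lemma~\ref{lem:mu}. In both cases $\mu'\in S_l$ and $\mu'\notin\{e,h\}$. Since $\mu'\in S_l$ and $l\neq j$, we have $\mu\prec\mu'$. Only $e$ and $h$ were moved in the order, so $\mu\prec'\mu'$, a contradiction.
\end{proof}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=1.25,
  dot/.style={circle,fill,inner sep=1.3pt},
  tj/.style={line width=2pt}, ti/.style={line width=0.6pt}]
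\foreach \s/\estyle/\hstyle in {0/tj/ti, 5.5/ti/tj}{
\begin{scope}[shift={(\s,0)}]
  \node[dot,label=above:$v$] (v) at (0,1.1) {};
  \node[dot,label=left:$a$] (a) at (-1.6,0) {};
  \node[dot,label=above right:$c$] (c) at (0,0) {};
  \node[dot,label=right:$b$] (b) at (1.6,0) {};
  \node[dot] (m1) at (-1.1,-0.6) {};
  \node[dot] (m2) at (-0.5,-0.6) {};
  \node[dot] (h1) at (0.5,-0.6) {};
  \node[dot] (h2) at (1.1,-0.6) {};
  \draw[tj] (v)--(a);
  \draw[ti] (v)--(c);
  \draw[\estyle] (v)--node[above right]{$e$}(b);
  \draw[tj,dashed] (a)--(m1) (m2)--(c);
  \draw[tj] (m1)--node[below]{$\mu$}(m2);
  \draw[ti,dashed] (c)--(h1) (h2)--(b);
  \draw[\hstyle] (h1)--node[below]{$h$}(h2);
\end{scope}}
\draw[->,thick] (2.35,0.3)--(3.15,0.3);
\end{tikzpicture}
\caption{The swap of Lemma~\ref{lem:leaf} for $k=2$. Thick lines belong to $T_j$, thin lines belong to $T_i$, and dashed lines stand for paths.}\label{fig:leaf}
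\end{figure}

Initially $d_j\leq s+1$, so after at most $s\leq k-1$ swaps $v$ is a leaf of $T_j$. For Laman graphs this means at most one swap. We can now read off the reduction.

\begin{lemma}\label{lem:reduce}
If $d_j=1$, then we can delete $v$ and add $s$ edges inside $\Gamma$ so that Invariant~\ref{inv} holds. In particular, this is a reduction at $v$.
\end{lemma}
\begin{proof}
Let $T'_j=T_j-v$, which is a tree containing $\mu$. The two components of $T'_j-\mu$ partition $\Gamma$ into sets $P$ and $Q$, both nonempty by Lemma~\ref{lem:mu}. Call a pair of vertices a \emph{candidate} if it has one vertex in $P$ and the other in $Q$. The candidates form a connected graph on $\Gamma$.

Fix $i\neq j$. The forest $T_i-v$ has $d_i$ components, and each of them contains a vertex of $\Gamma$. We go through the candidates, and add a candidate to the forest as a new edge whenever its endpoints lie in different components. This yields a spanning tree $T'_i$ of $V\setminus\{v\}$ with $d_i-1$ new edges. In total we add $\sum_i(d_i-1)=s$ edges. We insert them into the order right after $\mu$, in any sequence.

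The dummy edge is still present and is still the smallest. Every new edge joins $P$ with $Q$, so it covers the smaller edge $\mu$ in $T'_j$. For the old edges we apply Lemma~\ref{lem:local} with $N$ and $\mu$. Conditions~a) and~c) hold by construction, and~b) is the definition of $\mu$. So Invariant~\ref{inv} holds, and the resulting multigraph is tight by Lemma~\ref{lem:certificate}.
\end{proof}

\subsection{Complexity analysis}\label{subsec:complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the order with Lemma~\ref{lem:init} and build the structures of Section~\ref{sec:link-cut} in $\Oh(n\log^2 n)$ time. We also keep doubly-linked adjacency lists, and for every edge the index of its tree. Each request is served by Algorithm~\ref{alg}, which is correct by Lemmas~\ref{lem:dummy}--\ref{lem:reduce}. There are at most $n-2$ requests, so it suffices to serve one in amortized $\Oh(\log^2 n)$ time.

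A request makes at most $k$ swaps. A swap needs $2k$ queries $\mathrm{smallest}$, which also reveal which of the two edges will cover the smallest edge found, and a constant number of updates to the trees and the order. The edge $\mu$ of Algorithm~\ref{alg} is computed at most $k$ times, each time with $k|\Gamma|=\Oh(1)$ queries $\mathrm{smallest}$. The edge $f$ in Lemma~\ref{lem:dummy} and the edge $e$ in Lemma~\ref{lem:leaf} are found with one query $\mathrm{select}$ each. Replacing the dummy edge takes a constant number of updates. Lemma~\ref{lem:reduce} takes a constant number of updates and queries $\mathrm{connected}$. All of this costs amortized $\Oh(\log^2 n)$ time.

It remains to find the edge $h$ in Lemma~\ref{lem:leaf}. Here we use only the first copies of the trees. We temporarily remove $e$ from $T_j$, so that $\mathrm{connected}(x,b)$ decides whether $x\in B$. We then run a binary search on $T_i[c,b]$. We maintain a subpath whose first vertex is outside $B$ and whose last vertex is in $B$. In each step we $\mathrm{select}$ its middle vertex, test whether it is in $B$, and keep the half that has the same property. After $\Oh(\log n)$ steps, each of amortized cost $\Oh(\log n)$, the subpath is a single edge, which we take as $h$.

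All structures have size $\Oh(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
Let $z$ be a copy of any edge of $G$. By Theorems~\ref{thm:ak} and~\ref{thm:flow}, we can partition $G+z$ into $k$ spanning trees in $n^{1+o(1)}$ time.

If $G$ is planar, then so is $G+z$, and we first find an orientation with indegrees at most $k$. Such an orientation exists, as each of the $k$ trees can be oriented away from a root. We subdivide every edge with a node that has unit-capacity arcs to both endpoints. We attach a private source to each such node by an arc of capacity $1$, and a private sink to each original vertex by an arc of capacity $k$. This network is planar, and an integral maximum flow in it assigns a head to every edge. By Theorem~\ref{thm:flow} and the second part of Theorem~\ref{thm:ak}, we obtain the trees in $\Oh(n\log^3 n)$ time.

Let $X=V(H)$. While there are vertices outside $X$, Lemma~\ref{lem:degree} provides one of degree less than $2k$, and we reduce at it using Theorem~\ref{thm:main}. We keep these vertices on a list, which is updated in constant time per reduction because only the degrees in $\Gamma$ change. A reduction deletes no edge of $H$. It also adds no edge inside $X$, since $H$ and the resulting multigraph are both tight. So we end with exactly $H$, and the reductions in reverse order form the construction.
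\end{proof}

This proof works for every fixed $k$, with any tight subgraph $H$. Taking $X=\emptyset$ instead, it reduces any tight multigraph to two vertices joined by $k-1$ parallel edges within the same time bounds. If we prefer to avoid almost-linear maximum flow, the combinatorial forest decomposition of De\'ak and Madarasi~\cite{DM} gives a total of $\Oh(n^{3/2})$ time.

Finally, we recall the classical observation that a Henneberg construction of a Laman graph yields the two trees in linear time. Put the initial edge into one tree, and a copy $z$ of it into the other. In a step of type~I, put the two new edges into different trees. In a step of type~II, keep both halves of the subdivided edge in its tree, and put the third edge into the other tree. Hence, for Laman graphs, finding a Henneberg construction and finding the two trees have the same complexity up to an additive term of $\Oh(n\log^2 n)$.

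\section{Conclusions}

A Henneberg construction of a Laman graph can be found in almost-linear time, and all the work beyond one decomposition into two trees takes $\Oh(n\log^2 n)$ time. With an order-maintenance structure that compares in constant time, only the binary search for the swapped edge would need more than logarithmic time per reduction. We do not know whether it can be avoided.

Our method does not cover the sparsity counts $(k,\ell)$ with $k+2\leq\ell<2k$. For $k\geq 3$, it also does not give the stricter construction of Frank and Szeg\H{o}~\cite{FS}, in which the added edges must arise from splitting off disjoint pairs of edges at $v$. Another question is whether the inductive constructions of rigidity circuits~\cite{BJ} and of globally rigid graphs~\cite{JJ} can be found in almost-linear time. There not every vertex of degree three admits a reduction, so the certificate would also have to point to a suitable vertex.

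\begin{thebibliography}{99}
\small

\bibitem{AK} P.~Arkhipov and V.~Kolmogorov. Faster algorithms for packing forests in graphs and related problems. arXiv:2409.20314.

\bibitem{Bereg05} S.~Bereg. Certifying and constructing minimally rigid graphs in the plane. In \emph{SoCG}, pages 73--80, 2005.

\bibitem{Bereg07} S.~Bereg. Faster algorithms for rigidity in the plane. arXiv:0711.2835, 2007.

\bibitem{BJ} A.~R. Berg and T.~Jord\'an. A proof of Connelly's conjecture on 3-connected circuits of the rigidity matroid. \emph{J. Combin. Theory Ser. B}, 88:77--97, 2003.

\bibitem{Borradaile} G.~Borradaile, P.~N. Klein, S.~Mozes, Y.~Nussbaum, and C.~Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. \emph{SIAM J. Comput.}, 46(4):1280--1303, 2017.

\bibitem{Brand} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.

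\bibitem{Brualdi} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem{Crapo} H.~Crapo. On the generic rigidity of plane frameworks. Technical Report RR-1278, INRIA, 1990.

\bibitem{DK} O.~Daescu and A.~Kurdia. Towards an optimal algorithm for recognizing Laman graphs. arXiv:0801.2404, 2008.

\bibitem{DM} B.~De\'ak and P.~Madarasi. Asymptotically faster algorithms for recognizing $(k,\ell)$-sparse graphs. arXiv:2604.13025, 2026.

\bibitem{FS} A.~Frank and L.~Szeg\H{o}. Constructive characterizations for packing and covering with trees. \emph{Discrete Appl. Math.}, 131:347--371, 2003.

\bibitem{GW} H.~N. Gabow and H.~H. Westermann. Forests, frames, and games: algorithms for matroid sums and applications. \emph{Algorithmica}, 7:465--497, 1992.

\bibitem{GaWa} P.~Gawrychowski and M.~Wasylkiewicz. Finding perfect matchings in bridgeless cubic multigraphs without dynamic (2-)connectivity. arXiv:2405.03856, 2024.

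\bibitem{Haas} R.~Haas, D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius, D.~Souvaine, I.~Streinu, and W.~Whiteley. Planar minimally rigid graphs and pseudo-triangulations. \emph{Comput. Geom.}, 31:31--61, 2005.

\bibitem{Henneberg} L.~Henneberg. \emph{Die graphische Statik der starren Systeme}. Teubner, Leipzig, 1911.

\bibitem{JJ} B.~Jackson and T.~Jord\'an. Connected rigidity matroids and unique realizations of graphs. \emph{J. Combin. Theory Ser. B}, 94:1--29, 2005.

\bibitem{JH} D.~J. Jacobs and B.~Hendrickson. An algorithm for two-dimensional rigidity percolation: the pebble game. \emph{J. Comput. Phys.}, 137:346--365, 1997.

\bibitem{KUV} S.~Kobourov, T.~Ueckerdt, and K.~Verbeek. Combinatorial and geometric properties of planar Laman graphs. In \emph{SODA}, 2013.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

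\bibitem{LeeStreinu} A.~Lee and I.~Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.}, 308:1425--1437, 2008.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.}, 39:12, 1964.

\bibitem{PG} H.~Pollaczek-Geiringer. \"Uber die Gliederung ebener Fachwerke. \emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{RSS} J.~Rollin, L.~Schlipf, and A.~Schulz. Recognizing planar Laman graphs. In \emph{ESA}, 2019.

\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26:362--391, 1983.

\bibitem{ST85} D.~D. Sleator and R.~E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM}, 32:652--686, 1985.

\bibitem{TayWhiteley} T.-S. Tay and W.~Whiteley. Generating isostatic frameworks. \emph{Structural Topology}, 11:21--69, 1985.

\end{thebibliography}

\end{document}
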